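\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gibbs}{Gibbs}
\DeclareMathOperator{\SG}{SGibbs}
\DeclareMathOperator{\Phy}{PhL}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
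\def\cV{{\mathcal V}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}
\def\tg{{\tilde g}}
\def\htr{h^{\pitchfork}}

\title{Transverse entropy and the limits of physical-like measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan, Yang, Yang and Zheng proved that, in the presence of a dominated splitting $E\oplus F$, a limit of physical-like measures of $C^1$ perturbations has entropy at least its mean logarithmic Jacobian along $F$. We replace the entropy in this inequality by a smaller quantity, the entropy transverse to the splitting, and show that this quantity is always upper semi-continuous in the measure and in the map. We also prove a converse. For surface diffeomorphisms, and for diffeomorphisms away from tangencies, the new inequalities characterize the ergodic measures that are limits of physical measures of perturbations, localized near their support.
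\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold, $\cP(M)$ its space of probabilities with the weak-* topology, and $f\in\Diff^1(M)$. The \emph{basin} of $\mu\in\cP(M)$ consists of the points $x$ whose empirical measures
$$\delta_x^{f,n}=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}$$
converge to $\mu$, and $\mu$ is \emph{physical} when its basin has positive volume. It is \emph{physical-like} \cite{CE} when, for each neighborhood $V$ of $\mu$, the points with $\delta^{f,n}_x\in V$ infinitely often form a set of positive volume. We write $\mu\in\Phy(f,U)$ if this remains true when one counts only points whose forward orbit lies in the open set $U$.

We are interested in the measures that can be observed after a small perturbation. For a compact $f$-invariant set $\Lambda$, let $\Lim(f,\Lambda)$ be the set of $\mu$ with the following property: for all neighborhoods $\cV$ of $f$ in $\Diff^1(M)$, $U$ of $\Lambda$ and $V$ of $\mu$, some $g\in\cV$ satisfies $\Phy(g,U)\cap V\neq\emptyset$. Such a measure is $f$-invariant and supported on $\Lambda$. In particular, $\Lim(f,M)$ is the set of all limits of physical-like measures along sequences $f_n\to f$.

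An invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if, for some $p\ge1$,
\begin{equation}\label{e.dom}
\|Df^p|_{E(x)}\|\,\|(Df^p|_{F(x)})^{-1}\|<1\quad\text{for all }x\in\Lambda .
\end{equation}
The bundles are continuous and of constant dimension, and we allow the trivial splittings $E=0$ and $F=0$. An invariant probability $\mu$ on $\Lambda$ is a \emph{Gibbs $F$-state}, written $\mu\in\Gibbs^F(f)$, if
$$h_\mu(f)\ge J^F(\mu):=\int\log|\det Df|_F|\,d\mu .$$
Catsigeras, Cerminara and Enrich \cite{CCE} showed that physical-like measures are Gibbs $F$-states. Gan, F.~Yang, J.~Yang and Zheng \cite{GYYZ} extended this to
\begin{equation}\label{e.GYYZ}
\Lim(f,\Lambda)\subset\Gibbs^F(f).
\end{equation}

The entropy in \eqref{e.GYYZ} counts too much. A horseshoe lying in a disk tangent to $F$ contributes to it, but gives that disk no room to grow in volume. We discard such contributions as follows. Call an ergodic measure \emph{$F$-expanding} if its Lyapunov exponents along $F$ are all positive, and \emph{$E$-contracting} if those along $E$ are all negative. By domination, at least one of the two holds. Accordingly there are invariant manifolds $W^F$ or $W^E$, and a partial entropy along them in the sense of Ledrappier and Young (see Section~\ref{s.prop}).

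\begin{definition}\label{d.tr}
The \emph{transverse entropy} of an ergodic measure $\nu$ with respect to $E\oplus F$ is
$$\htr_\nu(f)=\begin{cases}h_\nu(f,W^F)&\text{if $\nu$ is $F$-expanding,}\\ h_\nu(f^{-1},W^E)&\text{if $\nu$ is $E$-contracting.}\end{cases}$$
It is extended to invariant measures by integrating over the ergodic decomposition, and it is $0$ for a trivial splitting. We call $\mu$ a \emph{strong Gibbs $F$-state}, written $\mu\in\SG^F(f)$, if $\htr_\mu(f)\ge J^F(\mu)$.
\end{definition}

We will see that the two cases agree when both apply, and that $\htr_\mu\le h_\mu$. Our main theorem is the following strengthening of \eqref{e.GYYZ}.

\begin{main}\label{m.limit}
Let $f\in\Diff^1(M)$ and let $\Lambda$ be a compact invariant set with a dominated splitting $E\oplus F$. Then every $\mu\in\Lim(f,\Lambda)$ satisfies
$$\htr_\mu(f)\ge J^F(\mu).$$
More precisely, for every invariant probability $\mu$ on $\Lambda$ and every $\vep>0$ there are neighborhoods $\cV,U,V$ of $f,\Lambda,\mu$ and $C>0$ such that, for all $g\in\cV$ and $n\ge1$,
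\begin{equation}\label{e.LD}
\vol\{x:\ x,\dots,g^nx\in U,\ \delta_x^{g,n}\in V\}\le Ce^{n(\htr_\mu(f)-J^F(\mu)+\vep)} .
\end{equation}
\end{main}

The splitting continues to invariant sets of nearby maps in a neighborhood of $\Lambda$, so their transverse entropy is defined as well.

\begin{main}\label{m.usc}
In the same setting, $\Lambda$ has a neighborhood $U$ with the following property. Let $f_n\to f$ in the $C^1$ topology, and let $\mu_n$ be $f_n$-invariant probabilities with support in $U$ that converge to a measure $\mu$ on $\Lambda$. Then
$$\limsup_n\htr_{\mu_n}(f_n)\le\htr_\mu(f).$$
\end{main}

The table compares the two classes of measures. The inclusion $\SG^F(f)\subset\Gibbs^F(f)$ can be strict; see Section~\ref{s.ex1}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
&$\Gibbs^F(f)$&$\SG^F(f)$\\\hline
Contains $\Lim(f,\Lambda)$&Yes \cite{GYYZ}&Yes\\\hline
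Convex&Yes&Yes\\\hline
Compact&If entropy is upper semi-continuous&Yes\\\hline
Closed under $f_n\to f$&No (Section~\ref{s.ex2})&Yes\\\hline
\end{tabular}
\end{center}

When $F$ is uniformly expanded, $\htr$ is the unstable entropy. In that case Theorem~\ref{m.usc} is due to J.~Yang \cite{Y} (see also \cite{HHW}), and the inequality of Theorem~\ref{m.limit} follows from it together with \cite{CYZ,HYY}. Recently Liao, Tao, Tong and Yang \cite{LTTY} proved upper semi-continuity of $h_\mu(f,W^F)$ at measures whose exponents along $F$ are bounded below by a positive constant. They work in class $C^{1+\alpha}$ and observe that $C^1$ suffices under domination. We make no assumption on the exponents, and the limit may have ergodic components of both types. For an $E$-contracting measure, Theorem~\ref{m.limit} bounds the Jacobian along $F$ by the entropy along the \emph{other} bundle. This is analogous to Ruelle's positivity of entropy production \cite{R}, with $h_\mu(f^{-1},W^E)$ in the role of the folding entropy.

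It is natural to ask whether any further restriction remains. In the following cases none does.

\begin{main}\label{m.conv}
Let $\mu$ be an ergodic measure of $f\in\Diff^1(M)$ and let $\Lambda=\supp\mu$. Assume one of the following:
\begin{itemize}
\item[(a)] $\Lambda$ has a dominated splitting $E\oplus F$, possibly trivial, such that the exponents of $\mu$ are non-positive along $E$ and positive along $F$;
\item[(b)] $\Lambda$ has no non-trivial dominated splitting.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $\mu\in\Lim(f,\Lambda)$;
\item $\mu$ is a strong Gibbs state for every dominated splitting over $\Lambda$, including the trivial ones;
\item for all neighborhoods $\cV,U,V$ of $f,\Lambda,\mu$, some $g\in\cV$ has an ergodic measure $\nu\in V$, supported on a hyperbolic set, whose basin contains a positive volume set of points with forward orbit in $U$.
\end{enumerate}
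In case (a) these conditions are equivalent to Pesin's formula $h_\mu(f)=J^F(\mu)$, and in case (b) to $\int\log|\det Df|\,d\mu\le0$.
\end{main}

\begin{maincor}\label{m.cor}
If $\dim M=2$, or if $f$ is not a $C^1$ limit of diffeomorphisms with a homoclinic tangency, then (1), (2) and (3) are equivalent for every ergodic measure of $f$.
\end{maincor}

The closest earlier converse that we know is \cite{CCE2}. It concerns Anosov diffeomorphisms and sets of subexponentially small volume, rather than basins of positive volume. Our basins come from sinks, or from horseshoes that are fat in the unstable direction, in the spirit of Bowen's example \cite{B}.

\begin{remark}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) need no hypothesis. We do not know whether (2)$\Rightarrow$(3) holds for every ergodic measure. It remains open when the finest dominated splitting of the support is non-trivial and one of its bundles carries both a positive and a non-positive exponent. We do not treat the converse for non-ergodic measures.
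\end{remark}

\section{Properties of the transverse entropy and strong Gibbs $F$-states}\label{s.prop}

Let $\nu$ be ergodic and $F$-expanding. Fix $\chi>0$ larger than the exponents along $E$ and smaller than those along $F$. By \cite[Section 8]{ABC}, for $\nu$-almost every $x$ the set
$$W^F(x)=\{y:\ e^{\chi n}d(f^{-n}x,f^{-n}y)\to0\}$$
is an injectively immersed $C^1$ manifold of dimension $\dim F$. Moreover, there is a measurable family of local disks $W_{loc}(x)$ centered at $x$ such that
$$f^{-1}W_{loc}(x)\subset W_{loc}(f^{-1}x),\qquad W^F(x)=\bigcup_{n\ge0}f^nW_{loc}(f^{-n}x).$$
These disks lie in a continuous family of plaques tangent to $F$ at their centers, and can be taken uniformly as small as we wish.

Let $\xi$ be a measurable partition subordinate to $W^F$. This means that, for almost every $x$, the atom $\xi(x)$ is a neighborhood of $x$ in $W^F(x)$. Let $\nu_x$ be the conditional measures, and let $B_n(x,r)=\{y: d(f^jx,f^jy)<r,\ 0\le j<n\}$. The partial entropy is
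\begin{equation}\label{e.partial}
h_\nu(f,W^F)=\sup_{r>0}\ \esssup_x\ \limsup_{n\to\infty}-\frac1n\log\nu_x(B_n(x,r)).
\end{equation}
See \cite{LY}, and \cite{WWZ,T} for the $C^1$ theory. We use nothing about it beyond \eqref{e.partial}. Reversing time defines $h_\nu(f^{-1},W^E)$.

\begin{proposition}\label{p.prop}
Let $E\oplus F$ be a dominated splitting over $\Lambda$.
\begin{enumerate}
\item The two cases of Definition~\ref{d.tr} agree when both apply, and they define a Borel function on ergodic measures. Moreover $\htr_\mu(f)\le h_\mu(f)$.
\item $\Lim(f,\Lambda)\subset\SG^F(f)\subset\Gibbs^F(f)$.
\item In the setting of Theorem~\ref{m.usc}, if each $\mu_n$ is a strong Gibbs state, so is $\mu$.
\item $\SG^F(f)$ is convex and compact, and it is non-empty if $\Lambda=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is contained in Proposition~\ref{p.kappa} below, and (2) follows from (1) and Theorem~\ref{m.limit}. Item (3) follows from Theorem~\ref{m.usc}, because the bundle $F$ depends continuously on the point and on the map. Taking $f_n=f$ gives compactness. Convexity holds since $\htr$ and $J^F$ are affine. Finally $\Phy(f,M)\ne\emptyset$ by \cite{CE}.
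\end{proof}

\section{Proof of Theorems~\ref{m.limit} and \ref{m.usc}}

The idea is to measure the rate $\kappa$ at which a set lying along $F$ spreads over many sheets lying along $F$. This rate is upper semi-continuous by construction. It controls volume, because each sheet has bounded volume. The work consists in comparing $\kappa$ with $\htr$.

For a trivial splitting, Theorem~\ref{m.usc} is obvious. So is \eqref{e.LD} if $F=0$, and if $E=0$ it is the change of variables formula. We therefore assume that $E$ and $F$ are both non-zero.

\subsection{A $C^1$ neighborhood of $f$}\label{s.nbhd}
By \cite{Go} we may choose the metric so that \eqref{e.dom} holds with $p=1$. Extend $E$ and $F$ continuously near $\Lambda$, and put
$$q_x(v)=|v_F|^2-|v_E|^2,\qquad Q(x,y)=q_x(\exp_x^{-1}y)+q_y(\exp_y^{-1}x).$$
Over $\Lambda$, the map $Df$ sends the cone $\{q\ge0\}$ strictly inside itself. By compactness there are open neighborhoods $\cU$ of $f$ and $U$ of $\Lambda$, and $r_0>0$, such that this holds uniformly for $g\in\cU$ over $U\cap g^{-1}U$, and
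\begin{equation}\label{e.cone}
Q(x,y)\ge0\ \Longrightarrow\ Q(gx,gy)>0
\end{equation}
whenever $x\ne y$ lie in $U\cap g^{-1}U$ and $d(x,y),d(gx,gy)\le r_0$. Every compact $g$-invariant subset of $U$ has a dominated splitting $E_g\oplus F_g$, with $q$ uniformly negative on $E_g$ and uniformly positive on $F_g$.

The contrapositive of \eqref{e.cone} is the same statement for $(g^{-1},-Q)$. Hence Lemmas~\ref{l.star}, \ref{l.cover} and \ref{l.cross} below have mirror versions for $E$-contracting measures.

An \emph{$F$-set} is a Borel set $D\subset U$ with $\diam D\le r_0$ and $Q\ge0$ on $D\times D$. If $r_0$ is small, every $F$-set is, in a chart, a uniformly Lipschitz graph over a bounded subset of $\RR^{\dim F}$. So the $(\dim F)$-dimensional Hausdorff measures of $F$-sets are uniformly bounded.

Until Section~\ref{s.proofAB} we fix $g\in\cU$, and all invariant measures have support in $U$. Put
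$$S_r(x)=\{y:\ d(g^{-n}x,g^{-n}y)\le r\text{ and }Q(g^{-n}x,g^{-n}y)\ge0\text{ for all }n\ge0\}.$$
We always take the local disks so small that $Q>0$ on their pairs of distinct points and $W_{loc}(x)\subset S_r(x)$.

\begin{lemma}\label{l.star}
Let $\nu$ be ergodic and $F$-expanding, and let $r$ be small. For almost every $x$ we have $e^{\chi n}\diam g^{-n}S_r(x)\to0$, and $g^{-n}S_r(x)\subset W_{loc}(g^{-n}x)$ for some $n=n(x)$.
\end{lemma}

\begin{proof}
For $x\in\supp\nu$ let $\lambda_p(x)=\frac12\min\{|Dg^pv|:|v|=1,\ q_x(v)\ge0\}$. This is at least a fixed multiple of $\|(Dg^p|_{F_g(x)})^{-1}\|^{-1}$, so we can fix $p$ with $\int\log\lambda_p\,d\nu>p\chi$. If $r$ is small, then $d(x,y)\le r$ and $Q(x,y)\ge0$ imply $d(g^px,g^py)\ge\lambda_p(x)d(x,y)$. Applying this along each residue class modulo $p$ and taking the geometric mean gives
$$\diam g^{-n}S_r(x)\le C\exp\Big(-\frac1p\sum_{j=1}^n\log\lambda_p(g^{-j}x)\Big).$$
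The ergodic theorem gives the first claim, and hence $S_r(x)\subset W^F(x)$.

By recurrence there is $n$ such that $g^{-n}S_r(x)$ is much smaller than the inner radius of $W_{loc}(g^{-n}x)$. Let $y\in g^{-n}S_r(x)$. Moving from $y$ in the direction of $E$, we reach a point $z\in W_{loc}(g^{-n}x)$ with $z=y$ or $Q(y,z)<0$. In the second case $Q$ stays negative along the backward orbit of the pair, by \eqref{e.cone}. But $y,z\in W^F(g^{-n}x)$, so their backward iterates eventually lie in one local disk, where $Q\ge 0$. Thus $y=z$.
\end{proof}

\subsection{The branching rate}
Write $U_n(g)=\bigcap_{j=0}^ng^{-j}U$ and $\cG_n(g,V)=\{x\in U_n(g):\delta^{g,n}_x\in V\}$. For a finite Borel measure $m$ let
$$\|m\|=\sup\{m(D):\ D\text{ is an $F$-set}\}.$$

\begin{definition}
For $(g,\mu)\in\cU\times\cP(M)$, the \emph{branching rate} $\kappa(g,\mu)$ is the infimum of the numbers $a\ge0$ for which there are neighborhoods $\cV$ of $g$ and $V$ of $\mu$, and $C>0$, such that
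\begin{equation}\label{e.kappa}
\|m\|\le Ce^{an}\|\tg^n_*m\|\quad\text{for all }\tg\in\cV,\ n\ge1\text{ and $m$ carried by }\cG_n(\tg,V).
\end{equation}
\end{definition}

Clearly $\kappa$ is upper semi-continuous. Take a partition of $M$ into $e^{a_0}$ Borel sets of diameter at most $r_0$. Cutting an $F$-set according to itineraries and using \eqref{e.cone}, we get
\begin{equation}\label{e.trivial}
\|m\|\le e^{a_0n}\|\tg^n_*m\|\quad\text{for }\tg\in\cU\text{ and $m$ carried by }U_n(\tg).
\end{equation}
In particular $\kappa\le a_0$. The next lemma bounds $\kappa$ using a single time $N$.

\begin{lemma}\label{l.chain}
Let $N\ge1$, $\ell\ge0$ and $a_1,\dots,a_s\ge0$, and let $O_1,\dots,O_s$ be an open cover of $M$. Suppose that for each $\tg$ near $g$ there is a family $\cD$ of Borel sets such that $|m|=\sup_{D\in\cD}m(D)$ satisfies, with $C$ independent of $\tg$:
\begin{itemize}
\item[(i)] $C^{-1}\|m\|\le|m|\le C\|\tg^\ell_*m\|$ if $m$ is carried by $U_\ell(\tg)$;
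\item[(ii)] $|m|\le e^{Na_i}|\tg^N_*m|$ if $m$ is carried by $O_i\cap U_{N+\ell}(\tg)$.
\end{itemize}
Let $\phi(x)=\min\{a_i:x\in O_i\}$. Then $\kappa(g,\mu)\le\int\phi\,d\mu+\frac1N\log s$ for every $\mu$.
\end{lemma}

\begin{proof}
Let $b>\int\phi\,d\mu$. Since $\phi$ is upper semi-continuous, $V=\{\nu:\int\phi\,d\nu<b\}$ is open. By \eqref{e.trivial} it suffices to consider large $n$. Put $k=\lfloor(n-\ell)/N\rfloor-1$. For each $x\in\cG_n(\tg,V)$, averaging over $0\le t<N$ gives a $t$ with $N\sum_{j<k}\phi(\tg^{t+jN}x)\le nb$.

Split $\cG_n(\tg,V)$ into at most $Ns^k$ Borel pieces, according to $t$ and to indices realizing these $k$ values of $\phi$. Let $m'$ be the restriction of $m$ to one piece. Then \eqref{e.trivial}, (i) and (ii) give, up to constants independent of $n$,
$$\|m'\|\lesssim|\tg^t_*m'|\le e^{nb}|\tg_*^{t+kN}m'|\lesssim e^{nb}\|\tg_*^{t+kN+\ell}m'\|\lesssim e^{nb}\|\tg^n_*m\|.$$
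Sum over the pieces.
\end{proof}

\subsection{From the branching rate to the transverse entropy}
We need two facts about partial entropy.

\begin{lemma}\label{l.cover}
Let $\nu$ and $r$ be as in Lemma~\ref{l.star}, and let $h=h_\nu(g,W^F)$. Let $\cA$ be a finite Borel partition of $M$ with $\diam\cA<r$ and $\nu(\partial\cA)=0$. Given $\vep>0$, for every large $N$ there are $\ell\ge1$ and an open set $O$ with $\nu(O)>1-\vep$ such that the following holds. For all $\tg$ near $g$ and all $x\in O$, the set
$$\{y\in O:\ d(\tg^{-j}x,\tg^{-j}y)\le r\text{ and }Q(\tg^{-j}x,\tg^{-j}y)\ge0\text{ for }0\le j\le\ell\}$$
meets at most $e^{N(h+\vep)}$ atoms of $\cA^N=\bigvee_{j=0}^Ng^{-j}\cA$. (It is understood that $Q$ is evaluated only at points of $U$.)
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that $Z=\{z:B(z,2\rho)\not\subset\cA(z)\}$ satisfies $\nu(Z)\log\#\cA<\vep/4$. There is $k$ such that, for every large $N$, some compact set $K\subset\supp\nu$ with $\nu(K)>1-\vep$ has the following properties at each $x\in K$:
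\begin{enumerate}
\item $\nu_x(B_{N+1}(x,\rho))\ge e^{-N(h+\vep/4)}$;
\item $B_{N+1}(x,2\rho)$ meets at most $e^{N\vep/4}$ atoms of $\cA^N$;
\item $x$ is interior to its atom of $\cA^N$;
\item $K\cap S_r(x)$ meets at most $k$ atoms of $\xi$.
\end{enumerate}
Here (1) comes from \eqref{e.partial}, (2) from the ergodic theorem applied to $Z$, and (3) from $\nu(\partial\cA)=0$. For (4), we keep only points at which $n(x)$ from Lemma~\ref{l.star} is bounded and $\xi(x)$ contains a leaf ball around $x$ of a fixed radius $\rho'$. Then $S_r(x)$ is covered by boundedly many sets of leaf diameter less than $\rho'$, and each of these meets $K$ inside one atom of $\xi$.

By (1), an $(N+1,2\rho)$-separated subset of $K$ inside one atom of $\xi$ has at most $e^{N(h+\vep/4)}$ points. So $K\cap S_r(x)$ meets at most $ke^{N(h+\vep/2)}\le e^{N(h+\vep)}$ atoms of $\cA^N$.

Now let $O$ be the $1/\ell$-neighborhood of $K$, and let $\tg$ be $1/\ell$-close to $g$. If the conclusion failed for every $\ell$, we could pass to a limit of $x$ and of $\lfloor e^{N(h+\vep)}\rfloor+1$ points $y$ in distinct atoms. The limit of $x$ lies in $K$. The other limits lie in $K\cap S_r(x)$, and in distinct atoms by (3). This contradicts the previous paragraph.
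\end{proof}

\begin{lemma}\label{l.cross}
Let $\nu$ be ergodic and $F$-expanding, let $0<b<h_\nu(g,W^F)$, and let $V$ be a neighborhood of $\nu$. For arbitrarily large $n$ there is a finite set $X\subset\cG_n(g,V)$ with $\#X\ge e^{bn}$, such that $X$ and $g^nX$ have diameter at most $r_0$ and
$$Q(x,y)>0>Q(g^nx,g^ny)\quad\text{for all distinct }x,y\in X.$$
\end{lemma}

\begin{proof}
Fix $b'>b$ and a small $r$ such that the upper limit in \eqref{e.partial} exceeds $b'$ on a set of positive measure. Take local disks of diameter less than $r/3$. Choose a set $Y$ of positive measure on which their inner radius is bounded below and $\diam g^{-j}W_{loc}\to0$ uniformly. Shrinking $Y$, we may assume that all these disks cross one small disk $D'$ on whose distinct pairs $Q<0$.

For almost every $x$ we have $\delta_x^{g,n}\to\nu$, and the first visit to $Y$ after time $n$ occurs at time $n+o(n)$. Choose an atom of $\xi$, with conditional measure $\nu_0$, and a subset $Z$ of it with $\nu_0(Z)>0$, such that: both statements hold uniformly on $Z$; the upper limit exceeds $b'$ on $Z$; and $Z$ lies in a compact subset of the interior of a local disk $D$.

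By the Borel--Cantelli lemma, for infinitely many $n$ the set $\{x\in Z:\nu_0(B_n(x,r))\le e^{-b'n}\}$ has $\nu_0$-measure at least $n^{-2}$. It then contains an $(n,r)$-separated set with at least $n^{-2}e^{b'n}$ points. At least $n^{-3}e^{b'n}$ of them visit $Y$ at a common time $n'=n+o(n)$, $n'\ge n$. For each such $x$ choose
$$x'\in g^{-n'}\big(W_{loc}(g^{n'}x)\cap D'\big).$$
The orbit of $x'$ stays within $r/3$ of that of $x$ up to time $n'$, so the points $x'$ are distinct. By the uniform contraction of the disks, for large $n$ they lie in $D\cap\cG_{n'}(g,V)$. They form the required set, with $n'$ in place of $n$.
\end{proof}

\begin{proposition}\label{p.kappa}
If $\nu$ is ergodic, then $\kappa(g,\nu)\le h_\nu(g)$, and $\kappa(g,\nu)$ equals each of $h_\nu(g,W^F)$ and $h_\nu(g^{-1},W^E)$ that is defined. For every invariant $\mu$ we have $\kappa(g,\mu)\le\htr_\mu(g)$.
\end{proposition}

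\begin{proof}
\emph{Comparison with the entropy.} By the Shannon--McMillan--Breiman theorem, for large $N$ some union $O_1$ of at most $e^{N(h_\nu(g)+\vep)}$ balls $B_{N+1}(\cdot,r_0/3)$ has measure greater than $1-\vep$. By \eqref{e.cone} and \eqref{e.trivial}, Lemma~\ref{l.chain} applies with $|\cdot|=\|\cdot\|$, $\ell=0$, $a_1=h_\nu(g)+\vep$, $O_2=M$ and $a_2=a_0$. Letting $N\to\infty$ and $\vep\to0$ gives $\kappa(g,\nu)\le h_\nu(g)$.

\emph{Lower bound.} The counting measure $m$ on the set $X$ of Lemma~\ref{l.cross} satisfies $\|m\|=\#X$ and $\|g^n_*m\|=1$. Hence $\kappa(g,\nu)\ge h_\nu(g,W^F)$. The conclusion of that lemma is symmetric under time reversal, so its mirror version gives $\kappa(g,\nu)\ge h_\nu(g^{-1},W^E)$.

\emph{Upper bound for $F$-expanding $\nu$.} Take $h,r,\cA,\vep,N,\ell,O$ as in Lemma~\ref{l.cover}. Let $\cD$ consist of the sets $D$ such that $\tg^jD$ is an $F$-set of diameter at most $r$ for $0\le j\le\ell$. Cutting sets according to their $\cA$-itineraries gives (i). Cutting according to the itinerary at times $\ell+1,\dots,\ell+N$ gives (ii) for $O_2=M$ and $a_2=\log\#\cA$.

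Let $O_1$ be open, with $\overline{O_1}\subset g^{-\ell}O$ and $\nu(O_1)>1-\vep$. If $D\in\cD$ lies in $O_1\cap U_{N+\ell}(\tg)$, then $\tg^\ell D$ meets at most $e^{N(h+\vep)}$ atoms of $\cA^N$. For $\tg$ near $g$, the first $N$ iterates of an atom have diameter at most $r$. So each of the corresponding pieces $D'$ of $D$ satisfies $\tg^ND'\in\cD$. This is (ii) with $a_1=h+\vep$. Lemma~\ref{l.chain} gives
\begin{equation}\label{e.upper}
\kappa(g,\nu)\le h+\vep+\vep\log\#\cA+\tfrac1N\log2,
\end{equation}
and therefore $\kappa(g,\nu)\le h$.

\emph{Upper bound for $E$-contracting $\nu$.} Now take $h,r,\cA,\vep,N,\ell,O$ from the mirror version of Lemma~\ref{l.cover}. Its atoms are those of $\bigvee_{j=0}^Ng^j\cA$. Call $x,y\in U_\ell(\tg)$ \emph{linked} if $d(\tg^jx,\tg^jy)\le r$ and $Q(\tg^jx,\tg^jy)<0$ for $0\le j\le\ell$. Let $\cD$ consist of the Borel subsets of $U_\ell(\tg)$ with no linked pair.

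An $F$-set has no linked pair. Conversely, $Q<0$ propagates backward along pairs that stay close. So if $D\in\cD$ is cut according to its $\cA$-itinerary at times $0,\dots,\ell$, the pieces are sent by $\tg^\ell$ to $F$-sets. This proves (i). For the same reason, if $D\in\cD$ lies in $U_{N+\ell}(\tg)$ and $\diam\tg^jD\le r$ for $0\le j<N$, then $\tg^ND\in\cD$. This proves (ii) for $O_2=M$ and $a_2=\log\#\cA$.

Let $O_1$ be open, with $\overline{O_1}\subset g^{-N}O$ and $\nu(O_1)>1-\vep$, and let $D\in\cD$ lie in $O_1\cap U_{N+\ell}(\tg)$. As just seen, two points of $\tg^ND$ in the same atom are not linked. By the mirror lemma, a point of $\tg^ND$ together with the points of $\tg^N D$ linked to it occupies at most $e^{N(h+\vep)}$ atoms.

We now use a random ordering, as in the comparison of fractional and local chromatic numbers \cite{KPS}. Order the atoms uniformly at random. Keep a point of $\tg^ND$ if its atom precedes the atoms of all points of $\tg^ND$ linked to it. The kept set is co-analytic, hence universally measurable, and has no linked pair. Each point is kept with probability at least $e^{-N(h+\vep)}$. Taking expectations gives $|\tg^N_*m|\ge e^{-N(h+\vep)}m(D)$. This is (ii) with $a_1=h+\vep$, and \eqref{e.upper} follows again.

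\emph{Non-ergodic measures.} Let $\tau$ be the ergodic decomposition of $\mu$. Take a compact set $\cK$ of ergodic measures with $\tau(\cK)>1-\vep$ on which $\kappa(g,\cdot)$ is continuous. Cover it by open sets $V_1,\dots,V_s$ such that \eqref{e.kappa} holds on a neighborhood of $\overline{V_i}$ with an exponent $b_i$, where $b_i\le\kappa(g,\cdot)+\vep$ on $V_i\cap\cK$.

For large $N$, Lemma~\ref{l.chain} applies with $|\cdot|=\|\cdot\|$, $\ell=0$, $O_i=\{x:\delta_x^{g,N}\in V_i\}$ and $a_i=b_i+\vep$, together with $O_{s+1}=M$ and $a_{s+1}=a_0$. For $\mu$-almost every $x$, the measures $\delta_x^{g,N}$ converge to the ergodic component of $x$. Letting $N\to\infty$, we obtain
$$\kappa(g,\mu)\le\int\kappa(g,\nu)\,d\tau(\nu)+(2+a_0)\vep=\htr_\mu(g)+(2+a_0)\vep.$$
Since $\vep$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorems~\ref{m.limit} and \ref{m.usc}}\label{s.proofAB}
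Let $\mu$ be an invariant probability on $\Lambda$ and let $\vep>0$. There are neighborhoods $\cV$ of $f$, $U'\Subset U$ of $\Lambda$ and $V$ of $\mu$ with the following property. If $g\in\cV$, $n$ is large, $x,\dots,g^nx\in U'$ and $\delta^{g,n}_x\in V$, then
\begin{equation}\label{e.jac}
|\det Dg^n|_P|\ge e^{n(J^F(\mu)-\vep/2)}
\end{equation}
for every $(\dim F)$-plane $P\subset\{q_x\ge0\}$. Indeed, otherwise the empirical measures of such planes would accumulate on a $Df$-invariant measure on the Grassmannian bundle that projects to $\mu$, is carried by planes in the cones, and has mean logarithmic Jacobian less than $J^F(\mu)$. But by domination, such a measure is carried by the planes $F(x)$.

By Proposition~\ref{p.kappa} we may also assume \eqref{e.kappa} with $a=\htr_\mu(f)+\vep/2$. Let $G$ be the set in \eqref{e.LD}, defined with $U'$. Let $D$ be a smooth $(\dim F)$-disk that is an $F$-set and is tangent to the cones, and let $m$ be the restriction of $\vol_D$ to $G$. Since $F$-sets have bounded Hausdorff measure, \eqref{e.jac} gives $\|g^n_*m\|\le Ce^{-n(J^F(\mu)-\vep/2)}$. Hence
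$$\vol_D(G)=\|m\|\le C'e^{n(\htr_\mu(f)-J^F(\mu)+\vep)}.$$
Cover $\overline{U'}$ by finitely many boxes smoothly foliated by such disks. Fubini's theorem then gives \eqref{e.LD}.

If $\htr_\mu(f)<J^F(\mu)$, the right side of \eqref{e.LD} is summable for small $\vep$. Taking $V$ open, the Borel--Cantelli lemma gives $\Phy(g,U')\cap V=\emptyset$ for all $g\in\cV$. So $\mu\notin\Lim(f,\Lambda)$, and Theorem~\ref{m.limit} is proved.

For Theorem~\ref{m.usc}, let $\tau_n$ be the ergodic decomposition of $\mu_n$, viewed as a probability on $\cP(M)$. Passing to a subsequence that realizes the upper limit, we may assume $\tau_n\to\tau$. Then $\tau$ has barycenter $\mu$ and is carried by $f$-invariant measures on $\Lambda$. Since $\kappa$ is bounded and upper semi-continuous, Proposition~\ref{p.kappa} gives
$$\lim_n\htr_{\mu_n}(f_n)=\lim_n\int\kappa(f_n,\nu)\,d\tau_n\le\int\kappa(f,\nu)\,d\tau\le\int\htr_\nu(f)\,d\tau=\htr_\mu(f).$$
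The last equality holds because $\htr_\nu(f)$ is the $\nu$-integral of one bounded Borel function, namely the transverse entropy of the ergodic component. \qed

\section{Proof of Theorem~\ref{m.conv}}

The main case is (a) with $F\ne0$. We first approximate $\mu$ by a horseshoe that almost satisfies Pesin's formula. We then slow down its expansion until its stable set has positive volume. We keep $\cU$ and $U$ from Section~\ref{s.nbhd}.

\subsection{Approximation by hyperbolic measures}
For hyperbolic $\mu$, the following statement is a consequence of Katok's horseshoe theorem \cite{K} in the $C^1$ form of \cite{Ge}. We allow zero exponents at the price of a perturbation.

\begin{proposition}\label{p.horse}
In case (a), suppose that $h=h_\mu(f)>0$. Given $\delta>0$ and neighborhoods $\cV,U',V$ of $f,\Lambda,\mu$, there are a smooth $g\in\cV$ and an ergodic measure $\nu\in V$ of $g$, supported in $U'$, that is both $E_g$-contracting and $F_g$-expanding and satisfies $h_\nu(g)>h-\delta$.
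\end{proposition}

We use Pugh's perturbation lemma \cite[Th\'eor\`eme 2.5]{C}. \emph{Given a neighborhood $\cV'$ of $f$ and $\lambda>1$, there are $N\geq 1$ and a cover of $M$ by charts with the following property. Let $R$ be a cube of a chart such that the concentric cube $\lambda R$ lies in the chart and is disjoint from its first $N$ iterates, and let $y,y'\in R$. Then some $g_1\in\cV'$, equal to $f$ outside $\bigcup_{0\le j<N}f^j(\lambda R)$, satisfies $g_1^Ny=f^Ny'$.} Our choice of the cube follows Ma\~n\'e \cite{M}.

\begin{proof}
Let $\mathsf d=\dim M$ and $\gamma=\delta/(8\mathsf d)$. Choose $\theta\in(0,1)$ with $\|Df\|^\theta\le e^{\gamma/10}$, and then $0<\eta<\gamma/100$ with $\eta/\theta$ small in terms of $\cV$. For large $p$ the functions
$$\psi^-=\tfrac1p\log\|Df^p|_E\|\ <\ \psi^+=-\tfrac1p\log\|(Df^p|_F)^{-1}\|$$
satisfy $\int\psi^-d\mu<\eta$ and $\int\psi^+d\mu>0$. So a strict convex combination $\psi$ of them has $|\int\psi\,d\mu|<\eta$. The cocycle $e^{-\psi}Df$ over $\Lambda$ contracts $E$ and expands $F$ uniformly. Write $S_j\psi$ for Birkhoff sums.

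\emph{Step 1: orbit segments.} There are $r>0$ and a set $Z\subset\Lambda$ of positive measure on which $\delta_x^{f,T}\to\mu$ uniformly and, for all large $T$:
\begin{enumerate}
\item $|S_j\psi(x)|\le2\eta T$ for $0\le j\le T$;
\item $\mu(B_T(x,r))\le e^{-T(h-\delta/2)}$;
\item $d(f^ix,f^jx)>e^{-\gamma T/10}$ for $0\le i<j\le T$.
\end{enumerate}
Here (1) is the ergodic theorem and (2) is the Brin--Katok formula \cite{BK}. For (3), recall from \cite[Theorem A]{V} that the lower exponential growth rate of the first return time of a typical $y$ to $B_n(y,r')$ tends to $h$ as $r'\to0$. So for some $r'$ this return time exceeds $e^{nh/2}$ for all large $n$, uniformly on a set $Y$ of positive measure. Suppose (3) fails at a typical $x$. The orbit of $x$ enters $Y$ within $o(T)$ steps after time $i$, at a point $y$. This point returns to $B_{\lfloor\theta T/2\rfloor}(y,r')$ at time $j-i\le T$, which is impossible for large $T$.

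Apply Pugh's lemma with $\cV'$ much smaller than $\cV$ and with $\lambda^{2\mathsf d}<3/2$. In one of its charts, choose a non-periodic $\mu$-density point of $Z$ at which $\mu(R)/(\diam R)^{\mathsf d}$ is bounded below over small centered cubes $R$. Almost every point of $Z$ has these properties. By the lower bound, there are arbitrarily small such cubes for which $\hat R=\lambda^2R$ satisfies $\mu(\hat R)\le\frac32\mu(R)$. We may also assume $\mu(Z\cap R)\ge0.9\mu(R)$.

The first return map to $\hat R$ preserves $\mu$. So the points of $Z\cap R$ whose first return to $\hat R$ lies in $R$ have measure at least $0.4\mu(R)$. For some $T$, those with return time $T$ have measure at least $\mu(R)/(5T^2)$. As $R$ shrinks, $T\to\infty$, and $o(1)$ below refers to this limit. By (3), $\diam R>e^{-\gamma T/10}$.

By the pigeonhole principle, a subset of these points of measure at least $e^{-3\mathsf d\gamma T}$ has the following properties: it and its $f^T$-image have diameter at most $e^{-\gamma T}$, and $S_T\psi$ varies on it by at most $1$. By (2) it contains a $(T,r)$-separated set $X$ with $\#X>e^{T(h-\delta)}$.

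\emph{Step 2: the perturbation.} Fix $x_0\in X$. Let $g_1$ be given by Pugh's lemma for $y=f^Tx_0$ and $y'=x_0$, and put $z_j=g_1^jy$. For $x\in X$ and $N\le i<T$, the point $f^ix$ lies outside $\bigcup_{j<N}f^j\hat R$. Hence $z_j\in f^j(\lambda R)$ for $j<N$, while $z_j=f^jx_0$ for $N\le j\le T$. In particular $z_T=z_0$.

Put $t=\lfloor\theta T\rfloor$ and $s=e^{-\gamma T/5}$. For $x\in X$ and $j\le t$ we have $d(f^jx,f^jx_0)\le e^{-0.9\gamma T}$. The balls $B(z_j,2s)$, $0\le j<t$, are pairwise disjoint, and they are disjoint from the balls $B(f^ix,s)$ with $x\in X$ and $t\le i<T$. For $j\ge N$ this follows from (3). For $j<N$ it holds because the margin between $f^j(\lambda R)$ and the complement of $f^j\hat R$ is much larger than $s$. This margin also shows that $g_1=f$ on the balls $B(f^ix,s)$.

Let $b=S_T\psi(x_0)/t$, so that $|b|\le3\eta/\theta$. Identify nearby tangent spaces by parallel transport. Using bump functions, modify $g_1$ inside the balls $B(z_j,2s)$ to get a map $g$ with
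$$g=\exp_{z_{j+1}}\circ\,\big(e^{-b}Df(f^jx_0)\big)\circ\exp_{z_j}^{-1}\quad\text{on }B(z_j,s),\quad 0\le j<t.$$
Then $d_{C^1}(g,f)\le C(d_{C^1}(g_1,f)+|b|)+o(1)$, with $C$ depending only on $f$. So $g\in\cV$.

\emph{Step 3: shadowing.} For $x\in X$, put $y_j=z_j$ if $0\le j<t$, put $y_j=f^jx$ if $t\le j<T$, and put $y_T=z_0$. This is a closed pseudo-orbit of $g$ with jumps at most $e^{-0.9\gamma T}$. Define weights by
$$\log w_j=S_j\psi(x)-b\min(j,t)-\tfrac jT\big(S_T\psi(x)-S_T\psi(x_0)\big).$$
Then $w_0=w_T=1$ and $|\log w_j|\le5\eta T$. Use the charts $v\mapsto\exp_{y_j}(e^{-\gamma T/2}w_jv)$, $|v|\le1$. Their radii are much larger than the jumps and much smaller than $s$. So in these charts the $j$-th step of $g$ is $o(1)$-close, in the $C^1$ sense, to the linear map $e^{-\psi(f^jx)}Df(f^jx)$.

All segments begin and end in the same chart. When they are concatenated, the base points $f^jx$ form an $o(1)$-pseudo-orbit in $\Lambda$. Since $e^{-\psi}Df$ is uniformly hyperbolic, the usual shadowing lemma for sequences of hyperbolic maps applies. Every sequence in $X^\ZZ$ is followed by a unique $g$-orbit that stays in the charts, and this orbit depends continuously on the sequence. As $X$ is $(T,r)$-separated, we have embedded the full shift on $X$ into $g^T$. As $w_0=w_T$, the image is hyperbolic, with stable dimension $\dim E$.

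The conditions used in this step are open, so we may take $g$ smooth. Let $\nu$ be the average of the first $T$ iterates of the uniform Bernoulli measure. It is ergodic and has entropy $\frac1T\log\#X$. For large $T$ it lies in $V$ and is supported in $U'$.
\end{proof}

\subsection{An integral model for affine horseshoes}\label{s.model}
A horseshoe $\Gamma$ of $g$ is \emph{affine with linear part $A$} if, in a chart defined on a neighborhood of $\Gamma$, the map $g$ is locally of the form $z\mapsto Az+\text{const}$.

\begin{proposition}\label{p.fat}
There is $C_0$ such that the following holds for small $\delta>0$. Let $g\in\cU$ have an affine horseshoe $\Gamma\subset U$ with positive diagonal linear part $A_u\oplus A_s$, where the expanding block $A_u$ has size $u=\dim F$. Assume that the entries of $A_u$ exceed $e^{3\delta}$ and that
\begin{equation}\label{e.almost}
h_{top}(g,\Gamma)>\log\det A_u-\delta.
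\end{equation}
Let $U'\supset\Gamma$ be open, and let $V$ be an open set containing all invariant probabilities on $\Gamma$. Then some $\tg$ with $d_{C^1}(\tg,g)\le C_0\delta$ has an ergodic measure in $V$, supported on a hyperbolic set, whose basin contains a positive volume set of points with forward orbit in $U'$.
\end{proposition}

The proof occupies this subsection and the next. We are free to make arbitrarily small perturbations and to pass to subhorseshoes.

\begin{lemma}\label{l.tower}
Consider a transitive one-step subshift of finite type with entropy $h>0$, and fix a symbol. For large multiples $T$ of the period, there are $e^{Th-o(T)}$ freely concatenable words of length $T$ that start with this symbol and have the following property. If $\Sigma$ is the set of their concatenations with a word starting at position $0$, then the shifts $\sigma^i\Sigma$, $0\le i<T$, are pairwise disjoint.
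\end{lemma}

\begin{proof}
There are at most $Ce^{hk}$ admissible words of length $k$. There are at least $e^{hT}/C$ words $w$ of length $T$ that start with the symbol and have $ww$ admissible. Let $k=\lfloor\sqrt T\rfloor$. If the prefix of $w$ of length $k$ reappears in $ww$ at a given position $0<i<T$, then $w$ is determined by two subwords of total length $T-k$. So at most $C^2Te^{h(T-k)}$ words have such a repetition. Discard them, and among the others keep those with the most frequent prefix. In any concatenation, this prefix occurs exactly at the multiples of $T$.
\end{proof}

Apply the lemma to $\Gamma$ with a large length $T_0$. We get a subhorseshoe $\Gamma'$ that is a disjoint tower of height $T_0$ over a base $\Gamma'_0$. Let $a_1\le\dots\le a_u$ be the entries of $A_u$, and put
$$m_0=\lceil e^{2\delta T_0}\rceil,\qquad m_j=m_0\lfloor a_j^{T_0}/m_0\rfloor\ge 2m_0 .$$
Perturb $g$ near $\Gamma$ so as to replace $a_j$ by $m_j^{1/T_0}$, and keep the same notation for the continuations. This perturbation tends to zero as $T_0\to\infty$, and \eqref{e.almost} holds for $\Gamma'$ if $T_0$ is large.

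Write $(x,y)$ for the unstable and stable coordinates. Near $\Gamma_0'$, the map $g^{T_0}$ acts on $x$ by finitely many affine maps with linear part $\diag(m_j)$. Composing with tiny local translations makes their constant terms rational. Dilating the chart then makes them integral.

Now code $\Gamma'$ by a Markov partition into small clopen sets. Apply the lemma again, with a symbol contained in $\Gamma'_0$ and with $T=nT_0$ large. On the piece of each word, $g^T$ acts on $x$ by
$$x\mapsto Lx-w,\qquad L=\diag(L_1,\dots,L_u),\quad L_j=m_j^n,\quad w\in\ZZ^u .$$
After an integral translation of the chart, a proportion of the words that is bounded below independently of $T$ have their periodic point over $[0,1)^u$. For these words, $w\in\prod_j\{0,\dots,L_j-1\}$. Different words have different $w$: otherwise their periodic points would be close and have the same $x$-coordinate, hence be forward asymptotic. Keep a most frequent class of $w$ modulo $2$. Since \eqref{e.almost} is strict, for large $T$ we are left with a set $W$ of density at least $e^{-\delta T}$ in $\prod_j\{0,\dots,L_j-1\}$.

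Put $c=m_0^{-n}\in[e^{-3\delta T},e^{-2\delta T}]$ and $k_j=cL_j$, which is an integer at least $2$. For $j=u,\dots,1$ in turn, delete the elements of $W$ whose prefix $(w_1,\dots,w_{j-1})$ has fewer than $k_j$ surviving continuations $w_j$. Each round removes density at most $c$, and $uc<e^{-\delta T}$, so something survives. After discarding more elements, \emph{each prefix of length $j-1$ that occurs in $W$ has exactly $k_j$ continuations}.

We have reduced to the following situation. The horseshoe is the disjoint union of compact sets $g^i\Gamma_w$, for $w\in W$ and $0\le i<T$. On $\bigcup_w\Gamma_w$ the map $g^T$ is the full shift on $W$, and near $\Gamma_w$ it is
$$g^T(x,y)=(Lx-w,\ A_s^Ty+y_w).$$
The point coded by $\omega\in W^\ZZ$ has $x(\omega)=\sum_{n\ge0}L^{-n-1}\omega_n$, and $y(\omega)$ depends only on the negative coordinates of $\omega$.

\subsection{From an affine horseshoe to a fat one}
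All the data above are now fixed, and constants $C$ may depend on them. For a small parameter $\zeta>0$, put $t(s)=1$ for $s\le1/\zeta$ and $t(s)=\exp(-\zeta^2\log^2(\zeta s))$ for $s\ge1/\zeta$. Write $t_n=t(n)$. Then $\sum t_n<\infty$ and $t_n\ge2^{-n}$ for $n\geq 0$. Both $|st'(s)|$ and $|t'(s)|/t(s)$ are at most $\zeta$ and tend to $0$ as $s\to\infty$.

\emph{The Cantor set.} For $w\in W$, let $e_j(w)\in\{0,\dots,k_j-1\}$ be the rank of $w_j$ among the continuations of $(w_1,\dots,w_{j-1})$. Put
$$p_n(w)_j=t_n\frac{w_j}{L_j}+(1-t_n)\frac{e_j(w)}{k_j},\qquad\beta(s)=t(s)+\frac{1-t(s)}c,\qquad\beta_n=\beta(n).$$
The boxes $p_n(w)+\beta_nL^{-1}[0,1]^u$ interpolate between the original boxes and a tiling of $[0,1]^u$. If $w$ and $w'$ first differ in coordinate $j$, then by the parity condition the $j$-th sides of their boxes are at distance at least $t_n/L_j$. The total volume of the boxes is $(1-(1-c)t_n)^u$. Therefore
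$$\pi(\omega)=\sum_{n\ge0}\beta_0\cdots\beta_{n-1}L^{-n}p_n(\omega_n)$$
embeds the one-sided shift space onto a Cantor set $K\subset[0,1]^u$ of positive volume. Cylinders of equal length have images that are translates of each other. So normalized volume on $K$ is the image of the uniform Bernoulli measure. Also $\pi(\omega)\to x(\omega)$ uniformly as $\zeta\to0$.

Define $\Psi$ on $K$ by
\begin{equation}\label{e.Psi}
\Psi(\pi\omega)=L^{-1}(\omega_0+\pi(\sigma\omega))=\sum_{n\ge0}\frac{\beta_0\cdots\beta_{n-1}}{\beta_{n-1}}L^{-n}p_{n-1}(\omega_n).
\end{equation}

\begin{lemma}\label{l.whitney}
The map $\Psi$ extends to a $C^1$ map of $\RR^u$ with $D\Psi=cI$ on $K$. At every point, $D\Psi$ is within $C\zeta$ of a matrix $\alpha I$ with $\alpha\in[c,1]$. Moreover $\Psi\to\id$ uniformly as $\zeta\to0$.
\end{lemma}

\begin{proof}
Use the maximum norm. For $\rho>0$ put $s=1+\log_2(1/\rho)$ and $\alpha(\rho)=1/\beta(s)$. Let $\vep(\rho)$ denote any quantity that is at most $C\zeta$ and, for fixed $\zeta$, tends to $0$ with $\rho$. For instance $|\alpha(2\rho)-\alpha(\rho)|\le\vep(\rho)$. We claim that
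\begin{equation}\label{e.jet}
|\Psi x-\Psi x'-\alpha(\rho)(x-x')|\le\vep(\rho)\rho\qquad\text{if }x,x'\in K\text{ and }|x-x'|\le\rho.
\end{equation}
It suffices to treat $\rho\le1$. Let $x=\pi\omega$ and $x'=\pi\omega'$, and fix a coordinate $j$. Let $n$ be the first index at which $\omega_n$ and $\omega'_n$ differ in one of their first $j$ coordinates. If there is none, the $j$-th coordinates of both differences in \eqref{e.jet} vanish. Otherwise only the terms of index at least $n$ contribute to them.

Put $l_i=\beta_0\cdots\beta_{i-1}L_j^{-i}$, so that $l_{i+1}\le l_i/2$. The gap between the boxes and the ordering $L_1\le\dots\le L_u$ give
$$\rho\ge t_nl_n/L_u\ge(2L_u)^{-n-1}.$$
In particular $n+1\ge s/C$. Comparing the series for $\pi$ and $\Psi$ term by term, we get
$$\big|(\Psi x-\Psi x')_j-\beta_n^{-1}(x-x')_j\big|\le C\sum_{i\ge n}l_i(t_{n-1}-t_i)\le Cl_nt_n\sup_{[n-1,\infty)}\frac{|t'|}t\le\vep(\rho)\rho.$$
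On the other hand,
$$|\beta_n^{-1}-\alpha(\rho)|\le\vep(\rho)\Big(1+\Big|\log\frac{n+1}s\Big|\Big),\qquad|(x-x')_j|\le\rho\min(1,2^{s-n}).$$
Since $n+1\ge s/C$, the product of these two bounds is at most $\vep(\rho)\rho$. This proves \eqref{e.jet}.

We now follow Whitney's extension method. Take a Whitney decomposition of $\RR^u\setminus K$ into cubes $R$, with its partition of unity $\varphi_R$, and points $x_R\in K$ nearest to $R$. Outside $K$ set
$$\Psi=\sum_R\varphi_RP_R,\qquad P_R(x)=\Psi(x_R)+\alpha(\diam R)(x-x_R).$$
Let $x$ be at distance $\rho>0$ from $K$. Boundedly many cubes contribute at $x$. Their diameters are comparable to $\rho$, they satisfy $|x-x_R|\le C\rho$, and $|\nabla\varphi_R|\le C/\rho$. By \eqref{e.jet}, the values $P_R(x)$ differ from one another by at most $\vep(\rho)\rho$. Since $\sum\nabla\varphi_R=0$, we get $\|D\Psi(x)-\alpha(\rho)I\|\le\vep(\rho)$.

As $\rho\to0$ we have $\alpha(\rho)\to c$. So $D\Psi(x)\to cI$ as $x$ approaches $K$, and \eqref{e.jet} shows that $\Psi$ has derivative $cI$ at the points of $K$. Hence $\Psi$ is $C^1$. Finally, $|\Psi-\id|\le C2^{-1/\zeta}$ on $K$, and $\alpha(\rho)=1$ for $\rho\ge2^{1-1/\zeta}$. This gives the last assertion.
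\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p.fat}]
We spread $\Psi$ over the $T$ levels of the tower. Put
$$\tau_i=\frac{1-c^{i/T}}{1-c},\qquad\Psi_i=(1-\tau_i)\id+\tau_i\Psi,\qquad\Phi_i=\Psi_{i+1}\circ\Psi_i^{-1}.$$
For small $\zeta$ each $\Psi_i$ is a diffeomorphism of $\RR^u$, because its derivative has uniformly positive definite symmetric part. We have $\Phi_{T-1}\circ\dots\circ\Phi_0=\Psi$, and $\Phi_i\to\id$ uniformly as $\zeta\to0$. Moreover $D\Phi_i$ is within $C\zeta$ of a scalar
$$\frac{1-\tau_{i+1}(1-\alpha)}{1-\tau_i(1-\alpha)}\in[c^{1/T},1]\subset[e^{-3\delta},1].$$

Near $g^i\Gamma_w$ let $H=g^i\circ(\Phi_i\times\id)\circ g^{-i}$. Glue these maps to the identity with bump functions that have small disjoint supports and do not depend on $\zeta$. The maps $g^i$ are affine and diagonal on these supports. So, up to an error that vanishes as $\zeta\to0$, the matrix $DH-I$ is a multiple of the projection $\Pi$ to the $x$-coordinates, with coefficient at most $3\delta$ in absolute value. On the horseshoe, $\Pi$ is the projection to $F_g$ along $E_g$. Its Riemannian norm is bounded in terms of $\cU$ and $U$ alone. Hence $\tg=g\circ H$ is a diffeomorphism with $d_{C^1}(\tg,g)\le C_0\delta$.

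On a neighborhood of $\bigcup_w\Gamma_w$ that is independent of small $\zeta$, we have $\tg^T=g^T\circ(\Psi\times\id)$. By \eqref{e.Psi}, the map $\omega\mapsto(\pi(\omega),y(\omega))$ conjugates the shift on $W^\ZZ$ to $\tg^T$, and it tends to the original coding as $\zeta\to0$. Its image is hyperbolic, because there $D\tg^T=\diag(k_j)\oplus A_s^T$. Let $\nu$ be the ergodic measure of $\tg$ induced by the uniform Bernoulli measure. For small $\zeta$ it lies in $V$.

Fix the negative coordinates of $\omega$, and hence $y_0=y(\omega)$. For Lebesgue almost every $x\in K$, the point $(x,y_0)$ is in the basin of $\nu$. For all $y$ in a small fixed ball around $y_0$, the point $(x,y)$ is forward asymptotic to $(x,y_0)$, and its forward orbit stays in $U'$. These points form a set of positive volume.
\end{proof}

\subsection{Proof of Theorem~\ref{m.conv} and Corollary~\ref{m.cor}}
Clearly (3) implies (1), and (1) implies (2) by Theorem~\ref{m.limit}. In case (a), condition (2) gives $h_\mu(f)\ge J^F(\mu)$, and equality holds by Ruelle's inequality. In case (b), condition (2) says that $\int\log|\det Df|\,d\mu\le0$. It remains to derive (3) from these last two conditions.

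\emph{Case (a) with $F\neq0$.} Here $h_\mu(f)=J^F(\mu)>0$, so $E\ne0$ by Ruelle's inequality for $f^{-1}$. Fix $\chi>0$ and $p$ with $-\int\log\|(Df^p|_F)^{-1}\|\,d\mu>p\chi$, and take $0<\delta<\chi/3$ small. Apply Proposition~\ref{p.horse} with $\delta/2$ and with very small neighborhoods. By continuity of the splitting, we obtain a smooth $g$ and a hyperbolic ergodic measure $\nu$ whose positive exponents exceed $\chi$ and which satisfies $h_\nu(g)>J^{F_g}(\nu)-\delta$.

We now use a theorem of Avila, Crovisier and Wilkinson \cite[Theorem B$'$]{ACW}. \emph{Given an ergodic hyperbolic measure $\nu$ with positive entropy of a $C^2$ diffeomorphism, an arbitrarily $C^1$-small perturbation has an affine horseshoe with positive diagonal linear part such that the horseshoe, its topological entropy, its invariant probabilities and its exponents are arbitrarily close to $\supp\nu$, $h_\nu$, $\nu$ and the exponents of $\nu$, respectively.} Proposition~\ref{p.fat} applies to this horseshoe. Since $\delta$ is arbitrarily small, (3) follows.

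\emph{Case (a) with $F=0$, and case (b).} These follow from classical perturbation results. Ma\~n\'e's ergodic closing lemma \cite{M} gives $f_n\to f$ with periodic orbits $\gamma_n$ that converge to $\mu$ as measures and to $\Lambda$ as sets. If $\mu$ has no positive exponent, then the top exponent of $\gamma_n$ is at most $o(1)$, by upper semi-continuity. This also covers a periodic measure in case (b), since its exponents are all equal.

If $\mu$ is not periodic in case (b), the periods tend to infinity. For each $p$, and for large $n$, the orbit $\gamma_n$ has no non-trivial splitting satisfying \eqref{e.dom} with bound $1/2$, since such splittings would pass to the limit. By the theorem of Bonatti, Gourmelon and Vivier \cite{BGV}, under these conditions an $o(1)$-perturbation of the derivative along $\gamma_n$ makes all its exponents equal. Their common value is $\frac1{\dim M}\int\log|\det Df|\,d\mu+o(1)\le o(1)$.

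In both situations, multiplying the derivative by a scalar $1-o(1)$ makes all exponents negative. Franks' lemma \cite{F} realizes these changes by diffeomorphisms that converge to $f$ and have $\gamma_n$ as a sink. This gives (3) and proves Theorem~\ref{m.conv}.

On a surface, a non-trivial dominated splitting has one-dimensional bundles, so (a) or (b) always holds. Away from tangencies, the Oseledets splitting of an ergodic measure into its negative, zero and positive parts extends to a dominated splitting over the support; see \cite[Section 3]{LVY}. So (a) holds there. This proves Corollary~\ref{m.cor}. \qed

\section{Examples}

Let $a$ be a $C^2$ Anosov diffeomorphism of $\TT^2$ whose SRB measure $m$ has exponents $\lambda^s<0<\lambda^u$ with $\lambda^s+\lambda^u<0$. Let $b$ be a diffeomorphism of the sphere $S^2$, and put $f=a^k\times b$. For large $k$, the splitting $E^s\oplus TS^2\oplus E^u$ is dominated. It is the finest one, since $TS^2$ has no line subbundle. We take $E=E^s$ and $F=TS^2\oplus E^u$.

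For an ergodic measure $\nu$ of $b$, put $j(\nu)=\int\log|\det Db|\,d\nu$. The product $\mu=m\times\nu$ is ergodic, and its conditional measures along $W^E$ are those of $m$ along the stable leaves of $a$. Hence
$$h_\mu(f)=k\lambda^u+h_\nu(b),\qquad\htr_\mu(f)=k\lambda^u,\qquad J^F(\mu)=k\lambda^u+j(\nu).$$

\subsection{A Gibbs state that is not a limit}\label{s.ex1}
Let $b$ have a linear horseshoe whose measure of maximal entropy $\nu$ satisfies $0<j(\nu)<h_\nu(b)$. For large $k$ we have $\int\log|\det Df|\,d\mu<0$. The measure $\mu$ is a Gibbs state for every dominated splitting of $f$, and its conditional measures along the strong unstable leaves are absolutely continuous. Thus neither \eqref{e.GYYZ} nor the results of \cite{CYZ,HYY,Y} exclude it from $\Lim(f,M)$. However, $\htr_\mu(f)<J^F(\mu)$. By Theorem~\ref{m.limit}, no diffeomorphism $C^1$-close to $f$ has a physical-like measure close to $\mu$.

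\subsection{A limit of Gibbs states that is not a Gibbs state}\label{s.ex2}
Let $b$ have a fixed saddle $p$ with a homoclinic tangency and with exponents $-\lambda^-<0<\lambda^+$, where $\lambda^-<\lambda^+<2\lambda^-$. Newhouse's construction \cite{N} (see also \cite{BCF}) gives $b_n\to b$ in the $C^1$ topology and ergodic measures $\nu_n\to\delta_p$ with $h_{\nu_n}(b_n)\to\lambda^-$. Their mean logarithmic Jacobians tend to $\lambda^+-\lambda^-\in(0,\lambda^-)$. So $m\times\nu_n$ is a Gibbs $F$-state of $a^k\times b_n$ for large $n$, while the limit $m\times\delta_p$ is not a Gibbs $F$-state of $f$. Hence Proposition~\ref{p.prop}(3) fails for ordinary Gibbs $F$-states.

\end{document}
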